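\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cOE}{\mathcal{OE}}
\newcommand{\cNE}{\mathcal{NE}}
\newcommand{\bS}{\mathbf S}
\newcommand{\bN}{\mathbf N}
\newcommand{\E}{\mathbb E}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}

\title{Labelled and unlabelled graphs embeddable in\\ surfaces of at most linear Euler genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McDiarmid and Saller estimated the number of $n$-vertex graphs embeddable in a surface of Euler genus $g=O(n)$ to within a factor exponential in $n$. For $g\to\infty$ we determine this number to within a constant factor whenever $g=O(n)$, and to within a factor $1+o(1)$ whenever $g=o(n)$. We do so for unlabelled as well as labelled graphs, and for non-orientable as well as orientable surfaces. For example, when $1\ll g\ll n$ the unlabelled graphs of Euler genus at most $g$ outnumber the unlabelled planar graphs by a factor asymptotic to $K\sqrt g\,\big(2\tilde\lambda(g/n)\,n^{5/4}g^{-1/4}\big)^g$, where $K$ is a constant and $\tilde\lambda(\theta)$ is positive and analytic in $\sqrt\theta$. We deduce the exact orders of the growth ratios on adding a vertex or a handle, for which McDiarmid and Saller conjectured upper bounds.
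\end{abstract}

\section{Introduction}

Let $\bS_{h/2}$ and $\bN_h$ be the orientable and the non-orientable surface of Euler genus $h$. Following McDiarmid and Saller~\cite{MS}, we write $\cE^h_n$ for the set of simple graphs on $\{1,\dots,n\}$ which embed in a surface of Euler genus at most $h$. We write $\cOE^h_n$ or $\cNE^h_n$ when the surface must be orientable or non-orientable, the sphere being allowed in both cases. The class of planar graphs is $\cP$, and a tilde indicates unlabelled graphs.

The planar case is understood in both settings. There are positive constants such that
\begin{equation}\label{eq.planar}
|\cP_n|\sim c\,n^{-7/2}\gamma^n\,n!\qquad\text{and}\qquad |\widetilde\cP_n|\sim\tilde c\,n^{-7/2}\tilde\gamma^{\,n}.
\end{equation}
The first formula is due to Gim\'enez and Noy~\cite{GN}, and the second is Theorem 1.1 of a recent preprint of Stufler~\cite{St}. McDiarmid~\cite{McD} showed that a fixed surface has the same growth constants as the sphere. Chapuy, Fusy, Gim\'enez, Mohar and Noy~\cite{CFGMN}, and in the orientable case also Bender and Gao~\cite{BG}, proved that the number of labelled graphs embeddable in a fixed surface $S$ of Euler genus $h$ is
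\begin{equation}\label{eq.fixed}
(c_S+o(1))\,n^{5h/4}\,|\cP_n|,\qquad c_S>0 .
\end{equation}

Now let the genus $g=g(n)$ grow. The main theorem of~\cite{MS} has two parts: $|\cE^g_n|=(1+o(1))^n\gamma^nn!$ if $g=o(n/\log^3n)$; and $|\cE^g_n|=2^{\Theta(n)}g^gn!$ and $|\widetilde\cE^g_n|=2^{\Theta(n)}g^g$ if $g=O(n)$. The same holds for $\cOE^g$ and $\cNE^g$. Our aim is to remove the exponential uncertainty throughout this range. For related estimates on maps of large genus, see Budzinski and Louf~\cite{BL} and Elvey Price, Fang, Louf and Wallner~\cite{EFLW}.

\section{Statement of Results}

\subsection{Sizes of the classes}

The main theorem involves two positive functions $\lambda(\theta)$ and $\tilde\lambda(\theta)$ on $[0,\infty)$, defined in~\eqref{eq.lambda} from planar generating functions. Each is a real-analytic function of $\sqrt\theta$, including at $0$. Put
\[
B(n,g)=\big(\lambda(g/n)\,n^{5/4}g^{-1/4}\big)^g,\qquad
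\widetilde B(n,g)=\big(\tilde\lambda(g/n)\,n^{5/4}g^{-1/4}\big)^g .
\]

\begin{theorem}\label{thm.main}
Let $g=g(n)\to\infty$, and consider the four ratios
\[
\frac{|\cOE^g_n|}{B(n,g)\,|\cP_n|},\qquad
\frac{|\cNE^g_n|}{2^g\sqrt g\,B(n,g)\,|\cP_n|},\qquad
\frac{|\widetilde{\cOE}{}^g_n|}{\widetilde B(n,g)\,|\widetilde\cP_n|},\qquad
\frac{|\widetilde{\cNE}{}^g_n|}{2^g\sqrt g\,\widetilde B(n,g)\,|\widetilde\cP_n|},
\]
with $g$ even in the orientable cases.
\begin{description}
\item{(a)} If $g=o(n)$, then each ratio tends to a positive constant, which does not depend on the function $g$.
\item{(b)} If $g=O(n)$, then each ratio is $\Theta(1)$.
\end{description}
In both cases $|\cE^g_n|\sim|\cNE^g_n|$ and $|\widetilde\cE^g_n|\sim|\widetilde{\cNE}{}^g_n|$.
\end{theorem}

Nothing is lost by taking $g$ even, since $\cOE^g=\cOE^{g-1}$ for odd $g$. The unlabelled statements use Stufler's formula in~\eqref{eq.planar}; the labelled statements do not.

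Thus, for even $g$ in this range, the proportion of the graphs in $\cE^g_n$ which embed in $\bS_{g/2}$ is $\Theta(2^{-g}g^{-1/2})$. Taking $n$th roots in part~(a) shows that for $g=(c+o(1))n/\log n$ the growth constants are $e^c\gamma$ and $e^c\tilde\gamma$, which answers the closing questions of~\cite{MS}.

\subsection{Growth ratios when adding a vertex or handle}

In Section 4 of~\cite{MS} it is conjectured that, for $0\le h\le n$, one more vertex multiplies the number of graphs by $O(n)$, and one more handle multiplies it by $O(n^\beta)$ for some constant $\beta$.

\begin{corollary}\label{cor.ratio}
Let $\cA$ be $\cE$, $\cOE$ or $\cNE$, and fix $C>0$. Uniformly for $n\ge1$ and $0\le h\le Cn$,
\[
\frac{|\cA^h_{n+1}|}{|\cA^h_n|}=\Theta(n),\qquad
\frac{|\cA^{h+2}_n|}{|\cA^h_n|}=\Theta\Big(\frac{n^{5/2}}{(h+1)^{1/2}}\Big),\qquad
\frac{|\cNE^{h+1}_n|}{|\cNE^h_n|}=\Theta\Big(\frac{n^{5/4}}{(h+1)^{1/4}}\Big).
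\]
\end{corollary}

So both conjectures hold for these classes, and the least possible $\beta$ is $5/2$.

\subsection{Plan of the paper}

As in~\cite{CFGMN}, we view a graph as a core map carrying planar decorations. Section~\ref{sec.back} sets this up. In Sections~\ref{sec.ode} and~\ref{sec.maps} we obtain differential equations for maps and use them to count maps uniformly in the genus, and in Section~\ref{sec.coef} we count decorated cores. Section~\ref{sec.ub} gives the upper bounds. Section~\ref{sec.lb} gives the lower bounds, by finding many cores which are determined by their graphs. Section~\ref{sec.proof} completes the proofs, and Section~\ref{sec.concl} records what remains open.

Throughout, $h$ is the Euler genus of the surface $S$, the letters $c$ and $C$ denote positive constants which may change from line to line, and $\preceq$ is coefficientwise inequality.

\section{Some background on maps and planar graphs}\label{sec.back}

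\subsection{Maps and their cores}

A \emph{map} is a cellularly embedded connected pseudograph, up to homeomorphisms which need not preserve orientation. A map $M$ with $e\ge1$ edges yields $4e/|\Aut M|$ rooted maps. Let
\[
M_S(x,y,t)=\sum_M x^{v(M)}y^{f(M)}t^{e(M)}/|\Aut M|,
\]
summed over the maps in $S$ with at least one edge, where $v,f,e$ count vertices, faces and edges. We identify $M$ with its bipartite \emph{quadrangulation} $Q$. The black vertices, white vertices, edges and faces of $Q$ are the vertices, faces, corners and edges of $M$.

Puncture an ordered list of $j$ distinct faces of $Q$, where $h\ge2$ or $h=j=1$. The universal cover of the punctured surface is a plane, and its deck group is torsion-free. Call $Q$ a \emph{core} if its lift has no 2-cycle and the inside of every 4-cycle of the lift is a face. When $j=0$ this says that the lift of $M$ is simple, its faces are bounded by cycles, and two faces meet in at most a vertex or an edge. All degrees are then at least~3. Let $I_{S,j}(x,T)$ count cores, with weight $1/|\Aut|$, by black vertices and unpunctured faces.

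Let $\phi(x,t)$ count quadrangulated 2-gons, including the single edge, by inner black vertices and faces. Let $T^*(x,t)$ similarly count quadrangulated 4-gons without multiple edges, and put $T(x,t)=T^*(x,t\phi^2)$. The next lemma is the decomposition of~\cite{BGRW,CFGMN}, with punctures added.

\begin{lemma}\label{lem.core}
$\partial_t^jM_S(x,1,t)=\phi(x,t)^{2j}\,I_{S,j}(x,T(x,t))$.
\end{lemma}
\begin{proof}
The left side counts all punctured quadrangulations. Work in the cover. Cycles of a given length form finitely many orbits, so they enclose boundedly many faces. For finite sets $X,Y$ of bounded faces, the edge boundaries satisfy
\[
|\partial(X\cup Y)|+|\partial(X\cap Y)|\le|\partial X|+|\partial Y|,
\]
and the boundary of a nonempty set contains a cycle. So if two discs bounded by 2-cycles share a face, their union is another such disc. The maximal discs therefore have disjoint interiors, and the torsion-free deck group permutes them freely. Collapse each to an edge.

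The cover is now simple, so the same argument applies to 4-cycles. Replacing each maximal disc by a face leaves a core. Conversely, fill the unpunctured faces of a core and then open its edges into 2-gons. By the union property, the inserted discs are the maximal ones at each stage. Finally, a quadrangulation with $m+j$ faces has $2m+2j$ edges, which accounts for the powers of $\phi$.
\end{proof}

We need some classical planar facts~\cite{MuS,BR,BGW}; see also~\cite[Section 3]{CFGMN}. The series above can be parametrised as
\[
x=\frac{p(1+p)}{q(1+q)},\quad t=\frac{q(1+q)}{(1+2p+2q)^2},\quad
\phi=\frac{1+2p+2q}{(1+p)(1+q)},\quad T=\frac{q(1-pq)}{1+p}.
\]
For $x>0$ the radius of convergence $t_c(x)$ for planar maps is reached when $4pq=1$. Near that point $p$ and $q$ are holomorphic in $(x,\sqrt{t_c-t})$. Differentiating at fixed $x$ gives
\begin{equation}\label{eq.Tt}
\frac{\partial\log T}{\partial\log t}=\frac{(1+2p+2q)(1+p)(1+q)}{1-pq},
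\end{equation}
which is positive and finite at $t_c$. Put $T_c(x)=T(x,t_c(x))$. On writing $q=b/(1-b)$, this curve becomes
\[
x=\frac{(1+3b)(1-b)^3}{16b^3},\qquad T_c=\frac{3b^2}{(1-b)(1+3b)}\qquad(0<b<1),
\]
so $T_c$ has negative derivative. Let $\cT(x,T)$ be the exponential generating function of 3-connected planar graphs by vertices and edges. Its radius of convergence in $T$ is this same $T_c(x)$, and near the curve
\begin{equation}\label{eq.3conn}
\cT=\cT_0+(T_c(x)-T)^{5/2}\,\cT_1,\qquad \cT_0,\cT_1\text{ holomorphic}.
\end{equation}

\subsection{Planar decorations}

We treat labelled and unlabelled graphs together. The variable $u$ marks vertices, and series in $u$ are exponential in the first case and ordinary in the second. Let $\rho$ be $1/\gamma$ or $1/\tilde\gamma$ accordingly. Let $G_S(u)$ count the graphs embeddable in $S$, let $G_0(u)$ count planar graphs, and let $F(u)$ count connected planar graphs with a root vertex. By~\eqref{eq.planar}, $G_0(\rho)<\infty$.

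A \emph{network} is a connected simple graph with two ordered poles which is either a single edge, or is planar and 2-connected once the poles are made adjacent. Let $D(u)$ count networks with a rooted connected planar graph attached at each non-pole vertex, the poles not being counted. Thus $F=u+\cdots$ and $D=1+2u+\cdots$.

To \emph{decorate} a map, replace each edge by an object counted by $D$, and attach an object counted by $F$ at each of the original vertices.

\begin{lemma}\label{lem.FD}
We have $F(\rho)<1$ and $D(\rho)=T_c(F(\rho))$. Near $\zeta=0$, the functions $F(\rho e^{-\zeta})$ and $D(\rho e^{-\zeta})$ are holomorphic in $\sqrt\zeta$, and $T_c(F)-D\sim c\,\zeta$ for some $c>0$.
\end{lemma}
\begin{proof}
The labelled case is contained in the singularity analysis of~\cite{BGW,GN}, so consider the unlabelled case. Let $\mathbf y(u)$ be the vector of six series which count the decorated series, parallel and polyhedral networks, and those of each type which admit a pole-reversing automorphism. Each has coefficients $O(n^{-5/2}\rho^{-n})$ by~\eqref{eq.planar}, and so does $F$. Hence $F$, $\mathbf y$ and their derivatives are finite at $\rho$. Since paths are networks, $F(\rho)<1$.

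The equations for networks~\cite{GLLW} (see~\cite[Section 2.2]{St}) form a system
\[
\mathbf y=\Phi(x,u,\mathbf y),\qquad x=F(u),
\]
with non-negative coefficients. Here the values $F(u^i)$ and $\mathbf y(u^i)$ for $i\ge2$ are regarded as given functions of $u$, holomorphic beyond $\rho$. Each component of $\Phi$ increases strictly with $x$ or with $u$.

The block decomposition gives
\begin{equation}\label{eq.block}
\log x=\log u+\mathcal B(x,u)+E(u).
\end{equation}
Here $\mathcal B$ is the cycle index series of vertex-rooted blocks evaluated at $(x,F(u^2),F(u^3),\dots)$, the function $E$ is holomorphic beyond $\rho$, and both have non-negative coefficients. The grammar of~\cite{CFKS} writes $\mathcal B$ as a function of $(x,u,\mathbf y)$: it is a signed sum of a term for a 3-connected component containing the root, and of terms built from networks by taking sequences and sets.

In these equations the identity automorphisms of 3-connected components contribute $2x^{-2}\partial_T\cT(x,D)$ and $\partial_x\cT(x,D)$. In particular $D(\rho)\le T_c(F(\rho))$. All other terms are holomorphic in $(x,u,\mathbf y)$ at the point corresponding to $u=\rho$. For sequences and sets this is clear. For non-identity automorphisms, note that $F(u^i)\le F(u^2)^{i/2}$ for $u>0$ and $i\ge2$, and that $F(\rho^2)\le F(\rho)^2$, and similarly for $D$. So near the point in question these terms are bounded, up to polynomial factors in the size, by the series of symmetric 3-connected planar graphs at a point arbitrarily close to $(F(\rho),D(\rho))$. That series converges there, because among 3-connected planar graphs with given numbers of vertices and edges the symmetric ones form a uniformly exponentially small proportion~\cite{BW}.

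Next, the Jacobian of the whole system with respect to $(x,\mathbf y)$ is invertible at $\rho$. Differentiating the network equations gives $\Phi_{\mathbf y}\mathbf y'<\mathbf y'$ in each coordinate, so $\Phi_{\mathbf y}$ has spectral radius less than~1. After eliminating $\mathbf y$, the remaining entry is $1/x-\mathcal B_x$. By~\eqref{eq.block}, $(1/x-\mathcal B_x)F'(\rho)\ge1/\rho$, so this entry is non-zero.

If $D(\rho)<T_c(F(\rho))$, the implicit function theorem now makes $F$ holomorphic at $\rho$, contrary to Pringsheim's theorem. So equality holds, and $\delta:=T_c(F)-D\sim c\zeta$ with $c=\rho(D'-T_c'F')>0$.

By~\eqref{eq.3conn} the system is holomorphic in $x,u,\mathbf y$ and $\delta^{3/2}$. Treating $\delta^{3/2}$ as an independent variable, we find that $x$ and $\mathbf y$, and hence $\delta$, are holomorphic functions of $(\zeta,\delta^{3/2})$. As $c\ne0$, we may solve for $\zeta=\delta/c+\cdots$ as a holomorphic function of $\sqrt\delta$. Thus $\sqrt\delta$ is holomorphic in $\sqrt\zeta$, and the lemma follows.
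\end{proof}

\section{Differential equations for maps}\label{sec.ode}

Put $t=z^{-2}$. In this section and the next, a prime denotes $\partial_z$. Give a rooted map of Euler genus $h$ the weight $x^vy^fz^{-2e-1}\hbar^h$, and include the one-vertex map with no edges. Let $R=\sum R_h\hbar^h$ be the total weight of the orientable rooted maps, and $\bar R=\sum\bar R_h\hbar^h$ that of all rooted maps. For $h\ge1$,
\begin{equation}\label{eq.RM}
R_h=-2M_{\bS_{h/2}}'\quad(h\text{ even}),\qquad \bar R_h-R_h=-2M_{\bN_h}'.
\end{equation}
Put $U=-R'$ and $\psi(U)=U(U+x)(U+y)$, and let dots denote derivatives in $U$. Define $Y=\sum Y_h\hbar^h$ by
\begin{equation}\label{eq.Ydef}
\bar R(x+\hbar,y+\hbar)=R(x,y)+\tfrac12\hbar\,(z-Y).
\end{equation}

\begin{lemma}\label{lem.ode}
We have
\begin{align}
\hbar^2U''&=z\sqrt{4\psi(U)+\hbar^2U'^2}-2\dot\psi(U),\label{eq.U}\\
Y^2+4\hbar Y'&=z^2-4(x+y)-12U.\label{eq.Y}
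\end{align}
\end{lemma}

Equation~\eqref{eq.U} restates a recurrence of Carrell and Chapuy~\cite{CC}. Equation~\eqref{eq.Y} is an exact counterpart of the limiting Riccati equation conjectured by Garoufalidis and Mari\~no~\cite{GM} and proved by Carrell~\cite{Ca}. For other equations for these maps see~\cite{BCD}. The operator in its proof comes from the theory of skew-orthogonal polynomials~\cite{AFNM}.

\begin{proof}
By Euler's formula and scaling we may take $\hbar=1$. Let $Q_e$ count orientable rooted maps with $e$ edges by vertices and faces. The recurrence of~\cite{CC}, summed over the genus, says that for $e\ge1$
\begin{align*}
(e+1)Q_e={}&2(x+y)(2e-1)Q_{e-1}+\tfrac12(2e-3)(2e-2)(2e-1)Q_{e-2}\\
&+3\sum_{i+k=e-2}(2i+1)(2k+1)Q_iQ_k,
\end{align*}
where $Q_0=xy$. With $W=R+zU$ this reads $U''=zW-2\dot\psi(U)$. Multiply by $2U'$, use $W'=zU'$, and integrate from $z=\infty$. We obtain $W^2=U'^2+4\psi(U)$, and hence~\eqref{eq.U}.

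For~\eqref{eq.Y}, let $N\ge2$ be even, let $K>N$ be an integer, let $t<0$, and put $\omega(\nu)=\nu^{(K-N-1)/2}e^{-\nu/2+t\nu^2/4}$ for $\nu>0$. Take independent random vectors $(\nu_1,\dots,\nu_N)$ and $(\mu_1,\dots,\mu_{N-1})$ with densities proportional to
\[
\prod_{i<k}|\nu_i-\nu_k|\prod_i\omega(\nu_i)\qquad\text{and}\qquad
\prod_{i<k}(\mu_i-\mu_k)^2\prod_i\mu_i\,\omega(\mu_i)^2 .
\]
At $t=0$ these are the eigenvalue densities of $XX^*$, for $X$ a real $N\times K$ or a complex $(N-1)\times(K-1)$ standard Gaussian matrix. By Wick's formula (see~\cite{HSS}), the logarithms of the two normalising integrals, relative to $t=0$, have as $t\uparrow0$ the termwise differentiable asymptotic expansions
\[
\sum_SM_S(N,K,t)\qquad\text{and}\qquad 2\sum_{S\text{ orientable}}M_S(N-1,K-1,t).
\]
Write $\bar{\mathsf R}=z\bar R(N,K)$ and $\mathsf R=zR(N-1,K-1)$ as series in $t$, and let $\vartheta=1+2t\partial_t$. Differentiating in $t$, and rescaling the variables of integration, gives the expansions
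\begin{align*}
\E\textstyle\sum\nu_i&=\bar{\mathsf R},& t\,\E\textstyle\sum\nu_i^2&=\bar{\mathsf R}-NK,& \operatorname{Var}\textstyle\sum\nu_i&=2\vartheta\bar{\mathsf R},\\
\E\textstyle\sum\mu_i&=\mathsf R,& t\,\E\textstyle\sum\mu_i^2&=\mathsf R-(N-1)(K-1),& \operatorname{Var}\textstyle\sum\mu_i&=\vartheta\mathsf R.
\end{align*}

By Heine's formula, $\mathsf p(\nu)=\E\prod_i(\nu-\mu_i)$ is orthogonal to $1,\nu,\dots,\nu^{N-2}$ for the weight $\nu\omega^2$. Let
\[
\mathsf q=\frac2\omega\,\frac{d(\nu\omega\mathsf p)}{d\nu}=2\nu\frac{d\mathsf p}{d\nu}+(K-N+1-\nu+t\nu^2)\,\mathsf p,
\]
and let $f_1,\dots,f_N$ be $\omega,\nu\omega,\dots,\nu^{N-2}\omega,\mathsf q\omega$. De Bruijn's formula~\cite{dB} expresses the integral of $\det f_i(\nu_k)$ over $\nu_1<\dots<\nu_N$ as the Pfaffian of the matrix $\iint\operatorname{sgn}(b-a)f_i(a)f_k(b)\,da\,db$. Since $\int\operatorname{sgn}(b-a)f_N(a)\,da=4b\,\omega(b)\mathsf p(b)$, the last row of this matrix is zero. So the integral vanishes.

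Now take the Vandermonde factor out of the determinant. Writing $\mathsf h_i$ and $\mathsf e_i$ for the complete and elementary symmetric polynomials, we get
\[
\E\big[t\,\mathsf h_2(\nu)-(1+t\,\mathsf e_1(\mu))\,\mathsf h_1(\nu)+N+K-1+\mathsf e_1(\mu)+t\,\mathsf e_2(\mu)\big]=0.
\]
With $\Delta_k=\sum\nu_i^k-\sum\mu_i^k$, this is $\E\Delta_1=N+K-1+\frac t2\E(\Delta_1^2+\Delta_2)$. Hence $\mathsf V=\bar{\mathsf R}-\mathsf R$ satisfies
\[
\mathsf V=N+K-1+t\,(\mathsf V^2+2\vartheta\mathsf V+3\vartheta\mathsf R).
\]
Each coefficient is a polynomial in $N$ and $K$, so this holds identically. Putting $N=x+1$, $K=y+1$ and $V=\mathsf V/z$ gives $zV=x+y+1+V^2-2V'+3U$. Since $Y=z-2V$, this is~\eqref{eq.Y}.
\end{proof}

\section{Estimating $M_S$ for large genus}\label{sec.maps}

\subsection{A change of variable}

Let $0<x<y$. At order $\hbar^0$, equation~\eqref{eq.U} says that $z=\chi(U_0)$, where $\chi=\dot\psi/\sqrt\psi$. The numerator $2\psi\ddot\psi-\dot\psi^2$ of $\dot\chi$ is negative at $0$ and has derivative $12\psi$. So it has a unique positive zero $U_c$, which is simple. Thus $U_0$ is analytic for $z>z_c:=\chi(U_c)$ and has a square-root singularity at $z_c$, and $t_c=z_c^{-2}$. Define
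\begin{equation}\label{eq.w}
\Lambda=z^2-4(x+y)-12U_0=-2\sqrt{\psi(U_0)}\,\dot\chi(U_0),\qquad w=\int_{z_c}^z\sqrt\Lambda\,dz,\qquad s=w^{1/5}.
\end{equation}
The variable $w$ is the usual one in the WKB analysis of Painlev\'e equations~\cite{KT}. Near $z_c$, the functions $\Lambda$, $z-z_c$ and $w$ equal $U_c-U_0$ to the powers $1$, $2$ and $5/2$, times non-vanishing holomorphic functions of $(x,y,U_0)$. So $U_0$, $z$ and $\sqrt\Lambda/s$ are holomorphic in $(x,y,s^2)$ near $s=0$, and the last is non-zero.

For $0<|t|<t_c$ we have $\Lambda\ne0$, because $1-t\Lambda$ has non-negative coefficients and equals $1$ at $t_c$. Also $\psi(U_0)\ne0$, because $\psi(U_0)=t\dot\psi(U_0)^2$ and $\psi$ has simple zeros. Equations~\eqref{eq.U} and~\eqref{eq.Y} determine $U_h$ and $Y_h$ recursively, dividing only by powers of these two functions. So all our series converge for $|t|<t_c$.

\begin{lemma}\label{lem.half}
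As a function of $w>0$, $t$ extends holomorphically to $\operatorname{Re}w>0$, and there $0<|t|<t_c$.
\end{lemma}
\begin{proof}
We have $-dt/dw=\Xi(t)$, where $\Xi=2t^2(t\Lambda)^{-1/2}$ has non-negative coefficients. So $(-d/dw)^kt\ge0$ on $(0,\infty)$ for every $k$. By Bernstein's theorem $t(w)$ is the Laplace transform of a positive measure, which gives the extension and the bound $|t(w)|\le t(\operatorname{Re}w)<t_c$. Since $\Xi(0)=0$, uniqueness for the differential equation shows that $t\neq0$.
\end{proof}

Fix $x_*\in(0,1)$ and $s_1>0$. For small $\delta>0$, let $\cK$ be the union of the disc $|s|\le\delta$ and the principal fifth root of the disc $|w-2s_1^5|\le2s_1^5$. Let $(x,y)$ range over a small closed complex neighbourhood of $(x_*,1)$. Call a function of $(x,y,s)$ \emph{regular} if it is holomorphic near the product of this set with $\cK$. We suppress $x$ and $y$ from the notation.

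By Lemma~\ref{lem.half}, and the holomorphic dependence of solutions of differential equations on parameters, the following functions are regular: $U_0$, $z^{\pm1}$, $\psi(U_0)^{\pm1/2}$ and $(\sqrt\Lambda/s)^{\pm1}$.

Choose $\delta'>0$ small, and let $\Sigma$ be the $\delta'$-neighbourhood of $[0,s_1]$. Then
\begin{equation}\label{eq.Delta}
s(1-\xi)^{1/5}\in\cK\qquad\text{whenever } s\in\Sigma,\ \ |\xi|\le1+\delta',\ \ |\arg(1-\xi)|\le2\pi/3 .
\end{equation}
Indeed, such a point either has modulus at most $\delta$, or has its fifth power close to the disc $|w-s_1^5|\le s_1^5$ and away from $0$.

\subsection{A lemma on divergent series}

Put $\eta=\hbar/w$ and $\nabla_\beta=-\hbar\partial_w-\beta\eta$, so that
\[
\nabla_\beta(f\eta^h)=\big((h-\beta)f-w\partial_wf\big)\eta^{h+1}.
\]
Call $\Phi(\eta,a,b)$ \emph{admissible} if it is holomorphic in a fixed polydisc about the origin, with regular dependence on $s$, and has no terms of degree at most $1$ and no terms in $\eta a$ or $\eta b$.

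\begin{lemma}\label{lem.div}
Let $j\in\{1,2\}$ and $\beta\in\{0,\frac12\}$. Let $f=\sum_{h\ge2}f_h\eta^h$ and $E=\sum_{h\ge2}E_h\eta^h$ have regular coefficients, and suppose that
\[
f=\nabla_\beta^{\,j}f+\Phi(\eta,f,\nabla_\beta f)+E
\]
with $\Phi$ admissible. For a regular function $a$, let $\|a\|_h$ be the least $C$ such that
\[
\big|[\xi^m]\,a\big(s(1-\xi)^{1/5}\big)(1-\xi)^{\beta-h}\big|\le C\,[\xi^m](1-\xi)^{\beta-h}
\]
for all $m\geq 0$, all $s\in\Sigma$ and all $x,y$. If $\|E_h\|_h=O(2^{-h}h!)$, then $\|f_h\|_h=O(\Gamma(h-\beta))$. Moreover, as $h\to\infty$ through multiples of $j$, $f_h/\Gamma(h-\beta)$ converges uniformly for $s\in\Sigma$ to a function of $x,y$ alone.
\end{lemma}
\begin{proof}
We use Cauchy's method of majorants. Multiplying and differentiating series in $\xi$ shows that
\[
\|ab\|_{h+k}\le\|a\|_h\|b\|_k,\qquad \|a\|_{h+1}\le\|a\|_h,\qquad
\|(h-\beta)a-w\partial_wa\|_{h+1}\le(h-\beta)\|a\|_h .
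\]
In the domain~\eqref{eq.Delta},
\begin{equation}\label{eq.holder}
a\big(s(1-\xi)^{1/5}\big)=a(0)+O\big(|1-\xi|^{1/5}\sup\nolimits_\cK|a|\big).
\end{equation}
By the $O$-transfer theorem~\cite[Theorem VI.3]{FS}, the coefficients of the left side are $O(m^{-6/5}\sup|a|)$, and so are summable. For $h\ge2$ the coefficients of $(1-\xi)^{\beta-h}$ are non-decreasing. Hence $\|ab\|_h\le C\sup|a|\,\|b\|_h$, with $C$ independent of $h$.

Subtracting $f_2\eta^2$ from $f$ preserves the form of the equation. So we may assume that $f$, $E$ and $\Phi(\eta,0,0)$ all start at order $\eta^3$. For a large constant $L$ put $\Pi_h=\prod_{i=0}^{h-1}\max(i-\beta,L)$. For a series $a=\sum_{h\ge3}a_h\eta^h$ put
\[
N_\infty(a)=\sup_h\|a_h\|_h/\Pi_h,\qquad N_1(a)=\sum_h\|a_h\|_h/\Pi_h .
\]
Then $N_\infty(\nabla_\beta a)\le N_\infty(a)$ and $N_\infty\big(\sum_{m\ge0}\nabla_\beta^{jm}a\big)\le N_1(a)$. Also, with $C$ independent of $L$,
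\[
N_1(\eta a)\le N_1(a)/L,\qquad N_1(\eta^2a)\le CN_\infty(a)/L,\qquad N_1(ab)\le CL^2N_\infty(a)N_\infty(b).
\]
The second inequality holds since $\sum_h\Pi_h/\Pi_{h+2}=O(1/L)$. For the third, let $3\le i\le k$. The ratio $\Pi_i\Pi_k/\Pi_{i+k}$ is always at most $1$, and is at most $(2L/k)^22^{2-i}$ if $k\ge4L$. So these ratios sum to $O(L^2)$.

Suppose that $N_\infty(a)\le L^{-5/2}$. A product of $d\ge2$ factors $a$ or $\nabla_\beta a$ then has $N_1$ at most $(CL^{-1/2})^{d-1}L^{-5/2}$. Summing over the monomials of $\Phi$, and noting that $N_1(E)=O(L^{-3})$, we get
\[
N_1\big(\Phi(\eta,a,\nabla_\beta a)+E\big)=O(L^{-3})\le L^{-5/2}
\]
for $L$ large. Now $f=\sum_m\nabla_\beta^{jm}r$, where $r=\Phi(\eta,f,\nabla_\beta f)+E$, and the coefficient $r_h$ involves only $f_i$ with $i<h$. Induction on truncations of $f$ gives $N_\infty(f)\le L^{-5/2}$ and $N_1(r)<\infty$. For fixed $L$ we have $\Pi_h=\Theta(\Gamma(h-\beta))$, and the first assertion follows.

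Finally,
\[
f_h(s)=\sum_{k\le h,\ j\mid h-k}(h-k)!\,[\xi^{h-k}]\;r_k\big(s(1-\xi)^{1/5}\big)(1-\xi)^{\beta-k}.
\]
After division by $\Gamma(h-\beta)$, the $k$th term is bounded by the summable quantity $\|r_k\|_k/\Gamma(k-\beta)$. By~\eqref{eq.holder} and transfer, it tends uniformly to $r_k(0)/\Gamma(k-\beta)$. Dominated convergence completes the proof.
\end{proof}

\subsection{The estimate for maps}

Put $b_S=h!\,h^{-7/2}$ if $S$ is orientable, and $b_S=2^hh!\,h^{-3}$ otherwise.

\begin{proposition}\label{prop.maps}
Let $y=1$, let $J\subset(0,1)$ be a compact interval, let $s_1>0$ and let $j\in\{0,1,2\}$. Then as $h\to\infty$
\[
\partial_t^jM_S=\big(c_j(x,s)+o(1)\big)\,b_S\,h^j\,w^{2-h-4j/5},
\]
uniformly for $(x,s)$ in a complex neighbourhood of $J\times[0,s_1]$ with $s\ne0$ and $|\arg s|\le\pi/6$. The function $c_j$ depends on $S$ only through its orientability. It is continuous, and is positive on $J\times[0,s_1]$.

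For fixed $S$, in the same region, $M_S=O(w^{2-h})$ if $h\ge3$; $\partial_tM_S=O(w^{6/5-h})$ if $h\ge2$; and $\partial_tM_S=O(1)$ if $h=1$.
\end{proposition}
\begin{proof}
By compactness we may work near one point $x_*$. We begin with a larger $s_1$ and with $|\arg s|\le\pi/4$, and shrink the region finitely many times. Write $\nabla=\nabla_0$, so that $\hbar\partial_z=-\sqrt\Lambda\,\nabla$. The function $b=w\partial_w\log\sqrt\Lambda$ is regular, with $b(0)=\frac15$.

\smallskip\noindent\emph{The series $U$.}
Write $U=U_0+s^2v$. Then
\[
\hbar^2U''=\Lambda(\nabla^2-b\eta\nabla)U,\qquad \nabla(s^2v)=s^2(\nabla-\tfrac25\eta)v,
\]
and $\hbar U'$ is $s^3$ times a combination of $\eta$, $\eta v$ and $\nabla v$ with regular coefficients. Expand the right side of~\eqref{eq.U} in powers of $s^2v$ and $\hbar^2U'^2$. There is no constant term, the linear term in $s^2v$ is $\Lambda s^2v$, and every other term is divisible by $s^4$. Dividing by $\Lambda s^2$ gives
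\[
v=\nabla^2v-a\eta\nabla v+\Phi(\eta,v,\nabla v),
\]
with $\Phi$ admissible, $a$ regular, and $a(0)=\frac45+\frac15=1$. In particular $v=\sum_{h\ge2}v_h\eta^h$ has regular coefficients.

Let $m$ be the non-vanishing regular function with $2w\partial_w\log m=1-a$ and $m(0)=1$. Then $f=v/m$ satisfies the hypotheses of Lemma~\ref{lem.div} with $j=2$, $\beta=\frac12$ and $E=0$.

We must check that the limit is positive for real $x,y$. Let $\alpha_h=v_h(0)$ for $h\geq 2$, and let $\alpha_0=\lim_{s\to0}(U_0-U_c)/s^2<0$. At $s=0$ the equation becomes
\[
\alpha_h=\Big((h-2)^2-\frac4{25}\Big)\alpha_{h-2}-\frac1{2\alpha_0}\sum_{2\le i\le h-2}\alpha_i\alpha_{h-i}\qquad(h\ge2\text{ even}),
\]
and the odd terms vanish. So $\alpha_2>0$. Since $\Gamma(h-\frac12)/\Gamma(h-\frac52)=(h-2)^2-\frac14$, the ratio $\alpha_h/\Gamma(h-\frac12)$ increases along even $h\geq 2$. Hence for even $h$
\begin{equation}\label{eq.Uh}
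U_h=(\alpha+o(1))\,m\,\Gamma(h-\tfrac12)\,w^{2/5-h},
\end{equation}
where $\alpha(x,y)$ is holomorphic, and positive at real points.

\smallskip\noindent\emph{The series $Y$.}
Substituting $Y=\sqrt\Lambda\,(1-2b\eta-f)$ in~\eqref{eq.Y} gives
\[
f=2\nabla f+\tfrac12f^2+(4b-4w\partial_wb-2b^2)\,\eta^2+6s^2v/\Lambda .
\]
Replace $\hbar$ by $\hbar/2$, and take the last two terms as $E$. The norms for $\beta=0$ are at most those for $\beta=\frac12$. So the bound already obtained for $v$ lets us apply Lemma~\ref{lem.div} with $j=1$ and $\beta=0$. For real $x,y$ we have $E_2(0)>0$ and $E_h(0)\ge0$, so $f_h(0)/\Gamma(h)$ is positive and non-decreasing. Undoing the replacement,
\begin{equation}\label{eq.Yh}
Y_h=-(\bar\alpha+o(1))\sqrt\Lambda\;2^h\,\Gamma(h)\,w^{-h},
\end{equation}
where again $\bar\alpha(x,y)$ is holomorphic, and positive at real points.

\smallskip\noindent\emph{Differentiation and integration.}
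An estimate $(c(s)+o(1))w^{\kappa-h}$, with $\kappa$ fixed, may be differentiated in $w$ by Cauchy's formula on a circle of radius $|w|/h$. This multiplies it by $-h/w$.

For the series $R_h$ and $M_S$ we may also integrate, which multiplies the estimate by $-w/h$. To see this, go radially from $s$ to $2s$, then along a circular arc to the real axis, and then outwards to a fixed real point far beyond the final region. The radial piece gives the main term, and the other pieces are exponentially smaller. The value at the endpoint is at most the value at $(|x|,|y|,|t|)$, by positivity of the coefficients. For the same reason, that is at most a constant times the absolute value of the $z$-derivative there. So it too is exponentially smaller.

As $dz=dw/\sqrt\Lambda$, equations~\eqref{eq.RM} and~\eqref{eq.Uh} now give the orientable case. They also give $R_h=O(\Gamma(h-\frac32)\,w^{6/5-h})$ for $h\geq 2$.

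\smallskip\noindent\emph{Removing the shift.}
Let $\sum P_h\hbar^h$ be the right side of~\eqref{eq.Ydef}, and let $\partial=\partial_x+\partial_y$ at fixed $z$. By~\eqref{eq.Yh},
\[
P_h=(c(s)+o(1))\,2^h\,\Gamma(h-1)\,w^{6/5-h},\qquad\text{and}\qquad \bar R_h=\sum_{k=0}^h\frac{(-\partial)^kP_{h-k}}{k!},
\]
with $c$ positive at real points. The corresponding upper bound on $P_h$ holds for all $h\ge2$. For $i=0,1$, $P_i$ differs by $O(w^{6/5-i})$ from a function which is linear in $z$ and holomorphic in $x,y$. This is because $P_0'=-U_c+O(s^2)$ and $P_1=\frac12(z-\sqrt\Lambda)$. These two linear functions contribute only $O(C^h)$ to $\bar R_h$.

Since $z$ is regular, $\partial w=O(s)$. So a shift of $(x,y)$ by at most $c|s|^4k/h$ changes $w$ by a factor $1+O(ck/h)$. Apply Cauchy's inequality with this radius. It shows that the $k$th term of the sum, for $k\geq1$, is at most $(C|s|/k)^k$ times $2^h\Gamma(h-1)|w|^{6/5-h}$. For fixed $k$ its ratio to $P_h$ tends uniformly to $(\partial w/2)^k/k!$. Hence $\bar R_h=(e^{\partial w/2}+o(1))P_h$.

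Since $R_h$ is exponentially smaller, \eqref{eq.RM} gives the non-orientable case. The same Cauchy inequalities and path of integration give the bounds for fixed $S$.
\end{proof}

\section{Estimating the number of decorated cores}\label{sec.coef}

Put $H_{S,j}(u)=I_{S,j}(F(u),D(u))$. For $\zeta>0$ and $u=\rho e^{-\zeta}$, Lemma~\ref{lem.FD} gives $D(u)<T_c(F(u))$. So there is a unique $t<t_c$ with $T(F(u),t)=D(u)$. Let $w(\zeta)$ be the value of~\eqref{eq.w} at $(x,y,t)=(F(u),1,t)$. This function is analytic for $\zeta>0$. By~\eqref{eq.Tt} and Lemma~\ref{lem.FD}, near $0$
\begin{equation}\label{eq.wzeta}
w(\zeta)=\zeta^{5/4}\exp\varphi(\sqrt\zeta)
\end{equation}
with $\varphi$ real-analytic. By Lemma~\ref{lem.core} and the identity theorem, Proposition~\ref{prop.maps} estimates $H_{S,j}(\rho e^{-\zeta})$ for $\operatorname{Re}\zeta>0$, in a neighbourhood of any bounded real interval $[0,\eps_1]$.

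Write $r=\rho e^{-\eps}$. A core has at least $h$ edges, and the first two coefficients of $D$ are positive. So, for $\eps$ bounded and $|\tau|\le\pi$,
\begin{equation}\label{eq.gauss}
|H_{S,j}(re^{i\tau})|\le e^{-c(h-j)\tau^2}H_{S,j}(r).
\end{equation}
Taking $h$th roots and letting $h\to\infty$ gives $|w(\eps+i\tau)|\ge e^{c\tau^2}w(\eps)$ for small $\tau$. Therefore
\[
\sigma(\eps)^2:=-\frac{d^2}{d\eps^2}\log w(\eps)>0 .
\]
Similarly $w$ is non-decreasing, because $H_{S,0}$ is increasing in $r$; and so $w$ is strictly increasing. It is also bounded: we have $w\le1/(2t)$, and $t$ is bounded below since $T(F(\rho),t)\ge D(r)\ge1$.

It follows that $d\log w/d\eps$ decreases from $\infty$ to $0$. For $\theta>0$ let $\eps(\theta)$ be the point at which it equals $1/\theta$, and define
\begin{equation}\label{eq.lambda}
\lambda(\theta)=\frac{\theta^{5/4}}{e}\,\min_{\eps>0}\frac{e^{\eps/\theta}}{w(\eps)},
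\end{equation}
where the minimum is attained at $\eps(\theta)$. In the unlabelled case this defines $\tilde\lambda$. By~\eqref{eq.wzeta}, $\eps(\theta)/\theta$ is analytic in $\sqrt\theta$ at $0$, with value $5/4$. Thus $\lambda$ and $\tilde\lambda$ are positive and analytic in $\sqrt\theta$ on $[0,\infty)$.

From now on $0<\eps\le\eps_1$, and constants may depend on $\eps_1$. We write $w=w(\eps)=\Theta(\eps^{5/4})$, and
\[
Z_S=b_S\,w^{2-h},\qquad X_S=Z_S\,\eps/\sqrt h .
\]
By Proposition~\ref{prop.maps},
\begin{equation}\label{eq.real}
H_{S,0}(r)=O(Z_S)\ \ (h\ge3),\qquad H_{S,1}(r)=O(hZ_S/\eps)\ \ (h\ge2),\qquad H_{\bN_1,1}(r)=O(1).
\end{equation}
For fixed $c>0$, the ratio $w(\eps)/w(\eps+c)$ is $O(w)$ and is bounded away from $1$. So for some $c'>0$
\begin{equation}\label{eq.inner}
H_{S,j}(re^{-c})=O(Z_S\,w\,e^{-c'h}),
\end{equation}
for $j=0$ and $h\ge3$, and for $j\le2$ and $h$ large.

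\begin{lemma}\label{lem.coef}
(a) For $j\le2$, $h$ large and all $m$, we have $r^m[u^m]H_{S,j}=O((h/\eps)^jX_S)$.

(b) Let $h\to\infty$, $\eps=\eps(h/n)$ and $m=n+O(1)$. Then
\[
r^m[u^m]H_{S,0}\sim\frac{c_0(F(r),w^{1/5})\,Z_S}{\sigma(\eps)\sqrt{2\pi h}}=\Theta(X_S),\qquad [u^m]\,G_0H_{S,0}\sim G_0(r)\,[u^m]H_{S,0}.
\]
\end{lemma}
\begin{proof}
Use Cauchy's integral along $\zeta=\eps+i\tau$, $|\tau|\le\pi$, and fix a small $\delta>0$. If $\eps\ge\delta$, then (a) follows from~\eqref{eq.gauss} and Proposition~\ref{prop.maps}.

Suppose that $\eps<\delta$. For $|\tau|\ge\delta$, both $|F|$ and $|D|$ are at most their values at $re^{-c}$, so by~\eqref{eq.inner} this range contributes $o(X_S)$. For $|\tau|\le\delta$, the real part of $\varphi(\sqrt{\eps+i\tau})-\varphi(\sqrt\eps)$ is $O(\min(\tau^2\eps^{-3/2},|\tau|^{1/2}))$. By~\eqref{eq.wzeta} therefore
\[
|w(\eps+i\tau)|\ge w(\eps)\,(1+\tau^2/\eps^2)^{1/2}.
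\]
Since $\int(1+\tau^2/\eps^2)^{1-h/2}d\tau=O(\eps/\sqrt h)$, part (a) follows.

For (b), note that $\sigma=\Theta(1/\eps)$, and that the third derivative of $\log w$ is $O(\eps^{-3})$. So with $\tau=v/(\sigma\sqrt h)$ and $v$ fixed, the choice of $\eps$ gives
\[
e^{im\tau}\big(w(\eps+i\tau)/w(\eps)\big)^{2-h}\to e^{-v^2/2}.
\]
The bounds above justify dominated convergence. The last assertion holds since $G_0$ is continuous on $|u|\le\rho$.
\end{proof}

\section{Upper bounds on the number of graphs}\label{sec.ub}

\begin{lemma}\label{lem.ub}
As $h\to\infty$, uniformly in $n$ and $\eps$, we have $r^n[u^n]G_S\le r^n[u^n]\,G_0H_{S,0}+o(X_S)$.
\end{lemma}
\begin{proof}
Let $L_S(u)$ count the connected non-planar graphs with a cellular embedding in $S$. In the decomposition of Lemma~\ref{lem.core}, a 2-gon holds a connected planar graph attached at one vertex. A 4-gon holds a non-separable planar map less its root edge, and so a network. Thus for $h\ge2$ each graph counted by $L_S$ is a decorated core. For $h\le2$ we puncture one face first. A punctured core has at most 4 automorphisms, so $L_S\preceq4H_{S,1}$.

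Let $h\ge3$. A non-identity automorphism of a map fixes at most two half-edges at any vertex. As a core has minimum degree at least 3, such an automorphism moves or reverses at least a third of its edges. In particular it cannot fix a labelled decoration which yields a simple graph. So $L_S\preceq H_{S,0}$ in the labelled case.

In the unlabelled case Burnside's lemma gives $L_S\preceq H_{S,0}+A_S$, where $A_S$ collects the non-identity automorphisms. An orbit of $i$ vertices has weight $F(r^i)\le F(r)^i$. An orbit of $i\ge2$ edges has weight at most $D(r^i)\le D(r)^{i/2}$. A reversed edge has weight at most $(1-c)D(r)$, since some networks cannot be reversed. Using $|\Aut M|\le4e(M)$ and $v(M)\le e(M)$, we get
\[
A_S(r)\le\sum_{\text{cores }M}F(r)^{v(M)}\big((1-c)D(r)\big)^{e(M)}\le C\,H_{S,0}(re^{-c'}).
\]
By~\eqref{eq.inner} this is $O(Z_S)$ for $h\geq 3$, and is $o(X_S)$ as $h\to\infty$. So in both cases~\eqref{eq.real} gives
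\begin{equation}\label{eq.L}
L_S(r)=O(b_Sw^{2-h})\quad(h\ge3),\qquad L_S(r)=O(w^{1-h})\quad(h=1,2).
\end{equation}

Now take any graph embedded in $S$. Its non-planar components inherit cellular embeddings in surfaces $S_1,\dots,S_k$, where $k\geq 0$, of total Euler genus $h'\le h$. These are orientable if $S$ is, and $S_1=S$ if $k=1$ and $h'=h$. That case contributes at most $G_0L_S$.

Let $b_i$ be given by the formula for $b_S$ with $i$ in place of $h$. For $h\ge5$, every other list $S_1,\dots,S_k$ satisfies, by~\eqref{eq.L},
\[
\prod_iL_{S_i}(r)\le C^{k+h-h'}\,w^{3-h}\prod_ib_{h_i}.
\]
Because of the factorials, $\sum_{0<i<m}b_ib_{m-i}\le Cb_{m-1}$. By induction, the sum of $\prod_ib_{h_i}$ for given $k\ge1$ and $h'$ is at most $C^kb_{h'-k+1}$. So the value at $r$ of all the other terms is at most
\[
Cw^{3-h}\Big(C^h+\sum_{i=1}^{h-1}C^ib_{h-i}\Big)=O(Z_Sw/h)=o(X_S).
\]
Each term of a series with non-negative coefficients is at most its sum, and the lemma follows.
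\end{proof}

\section{Lower bounds on the number of graphs}\label{sec.lb}

Fix an integer $k\ge4$. Call a non-contractible cycle in a quadrangulation \emph{short} if its length is at most $2k$, and \emph{heavy} if all its white vertices have degree greater than $k$. An unpunctured core is \emph{good} if it has no short or heavy cycle. Let $H^{\rm good}_S$ be the part of $H_{S,0}$ which comes from good cores.

\subsection{Good cores are determined by their graphs}

The usual theorems on unique embeddings need the face-width to grow with the genus, see~\cite[Chapter 5]{MT}. Excluding heavy cycles lets us keep $k$ constant. The argument uses induced non-separating cycles, as in Tutte's treatment of the planar case.

\begin{lemma}\label{lem.unique}
$G_0H^{\rm good}_S\preceq G_S$.
\end{lemma}
\begin{proof}
The quadrangulation of a good core $M$ is simple and all its 4-cycles are facial. So $M$ is polyhedral: its graph $K$ is 3-connected, and its faces are bounded by induced non-separating cycles~\cite[Section 5.5]{MT}. Also $K$ is non-planar, since in a 3-connected planar graph the only such cycles are the planar faces. Observe that a contractible induced non-separating cycle bounds a face.

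Suppose that $K$ has a different good embedding $M'$. Some facial cycle $\Gamma$ of $M'$ is not facial in $M$, and so is non-contractible in $M$. Each edge $e$ of $\Gamma$ lies on two faces in each embedding. So it lies on a face $f_e$ of $M$ whose boundary is not facial in $M'$, and is therefore non-contractible in $M'$. As $M'$ has no short cycle, $f_e$ has length greater than $k$.

Pushing each $e$ into $f_e$ turns $\Gamma$ into a non-contractible closed walk in the quadrangulation of $M$. This walk contains a heavy cycle, a contradiction. Thus $K$ determines $M$, and $\Aut K=\Aut M$.

If we decorate $M$ and add planar components, the resulting graph is simple and embeds in $S$. Its only non-planar 3-connected component is $K$, and it determines the decorations. This proves the lemma for labelled graphs. For unlabelled graphs, keep only the identity term in Burnside's lemma.
\end{proof}

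\subsection{Counting non-contractible cycles}

A \emph{marked core} is an unpunctured core together with a non-contractible cycle in its quadrangulation, and a black starting vertex, a direction and an initial side for that cycle. Marked cores have no non-trivial automorphisms.

\begin{lemma}\label{lem.cycles}
Let $h$ be large, $\ell\ge1$ and $d\ge4$, and specify $i\ge0$ positions of one colour on a cycle of length $2\ell$. Let $W(u)$ be the sum of $F^vD^e$ over the marked cores in $S$ whose cycle has length $2\ell$ and has degrees greater than $d$ at these positions. Then for all $m$
\[
r^m[u^m]W\le C^\ell\,(C/d)^i\,\eps^{1/4}X_S .
\]
\end{lemma}
\begin{proof}
First let $i=0$. Cut along the cycle. Along each new boundary $p_0p_1\cdots$ attach a ring of squares $p_ap_{a+1}q_{a+1}q_a$. Inside the ring add a vertex joined to $q_0,q_2,q_4,\dots$, and puncture one face at that vertex.

Each resulting component is a punctured core. Indeed, its cover consists of a simply connected part of the old cover, with a strip along each boundary line. A cycle of length at most 4 which has both old and new vertices uses two edges $p_aq_a$ of one strip, and so is a square of the ring. Within a strip, the only such cycles are the unpunctured faces at the lifts of the added vertex.

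We have added $O(\ell)$ vertices and faces, and the marked core can be recovered in $O(\ell^2)$ ways. Also $F\succeq u$, $D\succeq1$, and $r$ is bounded below. So, up to a factor $C^\ell$, it suffices to bound the coefficients of the series which count the results. We use Lemma~\ref{lem.coef}(a), and note that the new surfaces are orientable if $S$ is.
\begin{itemize}
\item A two-sided non-separating cycle leaves $H_{S',2}$, where $S'$ has Euler genus $h-2$. This gives $O((h/\eps)^2X_{S'})=O(\eps^{1/2}X_S)$.
\item A one-sided cycle leaves $H_{S',1}$, where $S'$ has Euler genus $h-1$. This gives $O((h/\eps)X_{S'})=O(\eps^{1/4}X_S)$.
\item A separating cycle leaves $H_{S_1,1}H_{S_2,1}$, where $h_1+h_2=h$ and $h_1\ge h_2\ge1$. By~\eqref{eq.real}, $H_{S_2,1}(r)=O(h_2\eps^{-5/4}Z_{S_2})$, even when $h_2=1$. The total is
\[
O\Big(\eps^{-9/4}w^2X_S\sum_{h_2}h_1h_2\Big/\binom h{h_2}\Big)=O(\eps^{1/4}X_S).
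\]
\end{itemize}

Now let $i\ge1$. Consider a specified vertex $p$, with edges $e_0,\dots,e_{\Delta-1}$ in cyclic order, where $\Delta>d$ and the cycle arrives along $e_0$. Choose $a$ with $2\le a\le\Delta-2$. Split $p$ into $p'$, carrying $e_0,\dots,e_a$, and $p''$, carrying $e_a,\dots,e_{\Delta-1},e_0$. The two doubled edges bound a new face. Route the cycle through a copy of $p$ which carries its outgoing edge.

The result is a marked core. For its cover is simple, and a 4-cycle there through both copies of a lift of $p$ is a new face. Any other 4-cycle projects to an old face. It is then itself a face, because $e_0$ and $e_a$ are not consecutive.

There are at least $d-2$ choices of $a$. There are at most two ways to undo the split, since the new face lies beside the incoming edge. The weight is multiplied by $D$ or by $FD$. The other degrees of this colour are unchanged, so we may split at all $i$ positions and then apply the case $i=0$.
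\end{proof}

\subsection{Many cores are good}

\begin{lemma}\label{lem.lb}
Let $h\to\infty$ with $h=O(n)$, let $\eps=\eps(h/n)$, and let the constant $k$ be sufficiently large. Then $r^n[u^n]\,G_0H^{\rm good}_S\ge cX_S$ for large $n$. If $h=o(n)$, then $[u^n]\,G_0H^{\rm good}_S\sim[u^n]\,G_0H_{S,0}$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem.cycles} with $i=\ell$ and $d=k$, and sum over $\ell$. This shows that the cores with a heavy cycle contribute $O(\eps^{1/4}X_S/k)$ to each $r^m[u^m]H_{S,0}$. By the case $i=0$, those with a short cycle contribute $O(C^k\eps^{1/4}X_S)$. Multiplying by $G_0$ changes these bounds by a factor at most $G_0(\rho)$. If $h=o(n)$ then $\eps\to0$, and the second assertion follows from Lemma~\ref{lem.coef}(b).

For the first assertion we shall remove the short cycles at bounded cost. Put $k'=2k(k+2)$. Call a core \emph{tame} if
\begin{itemize}
\item it has no heavy cycle;
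\item every vertex on a short cycle has degree at most $d$; and
\item it has at most $N$ non-contractible cycles of length at most $2k'$.
\end{itemize}
Choose $k$, then $d$, then $N$ large. By Lemma~\ref{lem.cycles} (with $i=\ell$, $1$ and $0$ respectively) and Lemma~\ref{lem.coef}(b), for every fixed $a\geq 0$ and all large $n$
\begin{equation}\label{eq.tame}
r^{n-a}[u^{n-a}]H_S^{\rm tame}\ge cX_S,
\end{equation}
where $H_S^{\rm tame}$ is the part of $H_{S,0}$ from tame cores.

Let $M$ be a tame core, with quadrangulation $Q$. Let $\mathcal F$ be the set of faces of $M$ which lie, as white vertices, on short cycles. Subdivide into $k+1$ edges each edge of $M$ which has a face of $\mathcal F$ on both sides. Then fill each face in $\mathcal F$ with $k+1$ concentric rings of quadrilaterals, one quadrilateral per boundary edge in each ring, and join a central \emph{hub} to all the vertices of the innermost cycle. Call the new map $M^+$ and its quadrangulation $Q^+$. We check four properties.

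\smallskip\noindent\emph{$M^+$ is a core.}
In the cover, the new map is simple and its faces are bounded by cycles. Two new faces in the same old face meet in at most a vertex or an edge. A new face which meets the subdivided old graph does so in exactly one edge $e$. That graph is simple, and the old faces meet in at most a vertex or an edge. So any face outside the same old face which contains both ends of $e$ also contains $e$.

\smallskip\noindent\emph{$M^+$ has no short cycle.}
Consider a closed walk in $Q^+$ through at most $k$ faces of $M^+$. If it visits a face at a hub, then it stays inside one old face and is contractible.

Otherwise, project it radially out of the filled faces. We obtain a homotopic closed curve of at most $k$ steps, each of which crosses a face not in $\mathcal F$ or follows one edge of the subdivided graph. The curve cannot traverse a whole subdivided edge, so the steps on such edges cancel. A step along any other edge can be pushed into a face not in $\mathcal F$. This gives a closed walk in $Q$ of length at most $2k$ which avoids $\mathcal F$, and which is therefore contractible.

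\smallskip\noindent\emph{$M^+$ has no heavy cycle.}
The new faces have degree at most $4$, and the other faces are unchanged. So a heavy cycle of $Q^+$ would be a heavy cycle of $Q$.

\smallskip\noindent\emph{Given $M^+$, there are boundedly many choices for the set of hubs.}
Call a non-contractible cycle of $Q^+$ a \emph{candidate} if it has length at most $2k'$ and all its degrees are at most $(k+1)d$. Each short cycle of $Q$ becomes a candidate when it is routed radially through the hubs of its faces. So every hub lies on a candidate. At most $N$ candidates avoid the new vertices of $Q^+$. There are boundedly many new vertices, and by the degree condition each lies on boundedly many candidates. So the number of candidates is bounded, as required.

\smallskip
The pair consisting of $M^+$ and its set of hubs determines $M$, and has the same automorphisms as $M$. Let $a$ be a constant bounding the number of added vertices. All coefficients of $G_0$ are positive, so $G_0F^vD^e\succeq cu^a$ whenever $0\le v\le a$ and $e\geq 0$. Hence $G_0H_S^{\rm good}\succeq c\,u^aH_S^{\rm tame}$, and~\eqref{eq.tame} completes the proof.
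\end{proof}

\section{Proofs of Theorem~\ref{thm.main} and Corollary~\ref{cor.ratio}}\label{sec.proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $h=g(n)$, and let $S$ be $\bS_{h/2}$ or $\bN_h$, so that $G_S$ counts $\cOE^h$ or $\cNE^h$. Put $\theta=h/n$ and $\eps=\eps(\theta)$. By Lemmas~\ref{lem.coef}, \ref{lem.ub}, \ref{lem.unique} and~\ref{lem.lb}, the ratio of $[u^n]G_S$ to
\begin{equation}\label{eq.final}
G_0(r)\,c_0(F(r),w^{1/5})\;\frac{w^2}{\sigma\sqrt{2\pi h}}\;b_S\,\rho^{-n}\Big(\frac{e^{\eps/\theta}}{w}\Big)^h
\end{equation}
tends to $1$ if $h=o(n)$, and is $\Theta(1)$ if $h=O(n)$.

By~\eqref{eq.wzeta}, the quantity $G_0(r)\,c_0\,w^2\sigma^{-1}\theta^{-7/2}$ extends to a positive continuous function of $\theta\ge0$. By Stirling's formula, $b_S/\sqrt{2\pi h}\sim(h/e)^hh^{-7/2}$ in the orientable case, with an extra factor $2^h\sqrt h$ in the non-orientable case. By~\eqref{eq.lambda},
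\[
\Big(\frac he\Big)^h\Big(\frac{e^{\eps/\theta}}{w}\Big)^h=\big(\lambda(\theta)\,n^{5/4}h^{-1/4}\big)^h .
\]
Finally $\theta^{7/2}h^{-7/2}\rho^{-n}=n^{-7/2}\rho^{-n}$. Comparing~\eqref{eq.final} with~\eqref{eq.planar} now gives (a) and (b).

For even $g$ it follows that $|\cOE^g_n|=o(|\cNE^g_n|)$, and likewise for unlabelled graphs. For odd $g$ we have $\cOE^g=\cOE^{g-1}\subseteq\cNE^g$, by adding a crosscap. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.ratio}]
Theorem~\ref{thm.main}(b) holds along every sequence with $h\to\infty$ and $h=O(n)$, and~\eqref{eq.fixed} covers bounded $h$. So the labelled estimates in that theorem hold uniformly for $1\le h\le Cn+2$. Since $\log\lambda$ is analytic in $\sqrt\theta$, the function $h\log\lambda(h/n)$ has bounded partial derivatives in $h$ and $n$ in this range. The three ratios can therefore be read off from the remaining factors $|\cP_n|\,n^{5h/4}h^{-h/4}$ and $2^h\sqrt h$. The case $h=0$ follows from~\eqref{eq.planar} and~\eqref{eq.fixed}. For $\cE$, note that $|\cE^h_n|=\Theta(|\cNE^h_n|)$.
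\end{proof}

\section{Concluding remarks and questions}\label{sec.concl}

When $g$ is proportional to $n$ we have found the order of each class, but not an asymptotic formula. Lemma~\ref{lem.cycles} then allows a bounded number of short non-contractible cycles, and near these a graph may have several embeddings. We expect their effect to converge, though we have not proved this.

\begin{conjecture}
If $g/n\to\theta\in(0,\infty)$, then each ratio in Theorem~\ref{thm.main} tends to a limit which depends continuously on $\theta$.
\end{conjecture}

McDiarmid and Saller also consider the class $\cOE^g\cap\cNE^g$. For odd $g$ it equals $\cOE^{g-1}$, and so it is covered by Theorem~\ref{thm.main}. For even $g$ it lies between $\cOE^{g-2}$ and $\cOE^g$, and our results give its size to within a factor $O(n^{5/2}g^{-1/2})$. What is its exact order?

\end{document}
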